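\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\Cap}{{\rm cap}}
\newcommand{\dv}{{\rm div}\,}

\begin{document}

\title[The non reversible Dirichlet principle]
{The Dirichlet principle for non reversible Markov chains
by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Dirichlet principle of Gaudilli\`ere and
Landim for non-reversible Markov processes on countable state spaces.
A translation of the two test functions changes the functional by a
constant, and this constant is the capacity. This one identity gives
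the inf-sup formula, the optimal function and its uniqueness. The
formula in terms of flows then follows from Pythagoras' theorem.
\end{abstract}

\maketitle

\section{Introduction}

The Dirichlet principle identifies the capacity of a reversible Markov
process with a minimal energy, and so turns estimates of escape
probabilities into a search for test functions \cite{dsn}. Its proof
is a completion of the square: the energy of a test function equals
the capacity plus the energy of the difference between this function
and the equilibrium potential.

Without reversibility the minimum becomes a minimax. Formulas of this
type go back to Pinsky \cite{pi} for diffusions and to Doyle \cite{do}
for Markov chains. Gaudilli\`ere and Landim \cite{gl} proved one for
the capacity between two sets in a countable space, together with a
second formula in terms of flows. They invert the symmetric part of
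the generator to treat two points of a finite space, and reach the
general case through chains in which sets are collapsed to points.
Their results are now standard tools for metastability \cite{la2, se}
and for recurrence \cite{po}.

Shorter arguments are known. The simplest we know of is due to Doyle
and Steiner \cite{ds}. It concerns two points of a finite chain, with
both test functions prescribed at these points. It takes as input the
invariance of the capacity under time reversal, and proves a lower and
an upper bound separately. A two-sided argument of the same kind is
used for Poisson equations by Huang, Kim and Mao \cite{hkm}, following
\cite{hm}. The flow formula, like Slowik's Thomson principle
\cite{sl}, is usually proved by the Schwarz inequality in one
direction, and by checking that an explicit flow is admissible in the
other. See \cite{la2, se} for chains and \cite{lms, la1} for
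diffusions.

We show here that the reversible proof survives: the square can still
be completed, provided both test functions are translated. The
resulting identity, \eqref{shift} below, takes the place of the two
bounds. It applies directly to sets in a countable space, and it
delivers the value, the minimizer and its uniqueness at the same time.
No operator is inverted, no chain is collapsed, and neither the
symmetry of the capacity nor its invariance under time reversal is
needed beforehand. The flow formula requires no further potential
theory, because its inner infimum coincides with the inner supremum of
the first formula.

The argument is a streamlining of that of Doyle and Steiner, not an
independent method. For two points of a finite chain,
Lemma~\ref{pairing} is theirs, and in that setting the saving is
modest, since their proof is already short. The precise relation is
described in Remark~\ref{compare}. None of the results cited above is
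used in the proofs.

\section{Notation and Main results}
\label{sec-main}

Let $X_t$ be an irreducible Markov process on a countable set $E$,
with jump rates $r(x,y)$, $r(x,x)=0$, and finite holding rates
$\lambda(x)=\sum_y r(x,y)$. Let $\mu>0$ be a stationary measure, of
finite or infinite mass. In terms of $c(x,y)=\mu(x)r(x,y)$ and
$M(x)=\mu(x)\lambda(x)$, stationarity reads
\begin{equation}
\label{stat}
\sum_{y} c(x,y) \;=\; \sum_{y} c(y,x) \;=\; M(x)\;, \quad x\in E\;.
\end{equation}
The adjoint process has rates $r^*(x,y)=c(y,x)/\mu(x)$. We write
$\bb P_x$, $\bb P^*_x$ for the laws of the two processes started at
$x$. Their generators act on bounded functions by
\begin{equation*}
Lf(x) = \sum_y r(x,y)\,[f(y)-f(x)]\;, \quad
L^*f(x) = \sum_y r^*(x,y)\,[f(y)-f(x)]\;.
\end{equation*}
Put $S=(L+L^*)/2$, $\<f,g\>_\mu=\sum_x \mu(x)f(x)g(x)$, and
\begin{equation*}
D(f) \;=\; \frac 12 \sum_{x,y} c(x,y)\,[f(y)-f(x)]^2\;.
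\end{equation*}
If $f$ and $g$ have finite support, expanding the sums and using
\eqref{stat} gives
\begin{equation}
\label{parts}
\<f,Lg\>_\mu = \<L^*f,g\>_\mu\;, \quad
\<f,(-L)f\>_\mu = \<f,(-S)f\>_\mu = D(f)\;.
\end{equation}

For $A\subset E$, let $T_A$ be the first time $t\ge 0$ at which the
process is in $A$, and $T^+_A$ the first such time from the first jump
on.

\begin{definition}
The capacity and the equilibrium potentials of two disjoint sets
$A,B\subset E$ are
\begin{gather*}
\Cap(A,B) \;=\; \sum_{x\in A} M(x)\, \bb P_x[T^+_B<T^+_A]\;, \\
V(x) \;=\; \bb P_x[T_A<T_B]\;, \quad
V^*(x) \;=\; \bb P^*_x[T_A<T_B]\;.
\end{gather*}
\end{definition}

Suppose that $B^c$ is finite. For a function $F$ vanishing on $B$, set
\begin{equation}
\label{defI}
I(F) \;=\; \sup_H \Big\{ 2\<L^*F,H\>_\mu - \<H,(-S)H\>_\mu \Big\}\;,
\end{equation}
where $H$ ranges over the functions $E\to\bb R$ that are constant on
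$A$ and constant on $B$. Call $F$ \emph{admissible} if $F=1$ on $A$
and $F=0$ on $B$. The following statement, proved in
Section~\ref{sec-square}, is \cite[Theorem 2.4]{gl} with an exact
remainder term added.

\begin{theorem}
\label{main}
Let $A$, $B$ be disjoint non-empty subsets of $E$ such that $B^c$ is
finite. Then
\begin{equation*}
\Cap(A,B) \;=\; \inf_{F\ {\rm admissible}} I(F)\;,
\end{equation*}
and $F_{A,B}=(V+V^*)/2$ is the unique minimizer. More precisely, every
admissible $F$ satisfies
\begin{equation}
\label{square}
I(F) \;=\; \Cap(A,B) + I(F-F_{A,B})
\;\ge\; \Cap(A,B) + D(F-F_{A,B})\;.
\end{equation}
\end{theorem}

Empty sets are excluded only because that case is trivial: the
capacity is $0$, the function $F_{A,B}$ is constant, and $H=-F$ gives
$I(F)\ge D(F)$.

\subsection{Flows in finite state spaces}

Now let $E$ be finite. Put $c_s(x,y)=[c(x,y)+c(y,x)]/2$ and
$\mc E=\{(x,y): c_s(x,y)>0\}$. A \emph{flow} is an antisymmetric
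function on $\mc E$. Flows have a divergence and a scalar product,
\begin{equation*}
\dv\varphi(x) = \sum_{y:(x,y)\in\mc E}\varphi(x,y)\;, \quad
\<\varphi,\psi\> = \frac 12 \sum_{(x,y)\in\mc E}
\frac{\varphi(x,y)\,\psi(x,y)}{c_s(x,y)}\;,
\end{equation*}
whose norm we denote by $\Vert\cdot\Vert$. A function $f$ gives rise
to the two flows
\begin{equation*}
\Phi_f(x,y) = f(x)c(x,y)-f(y)c(y,x)\;, \quad
\Psi_f(x,y) = c_s(x,y)\,[f(x)-f(y)]\;.
\end{equation*}
Let $\mc Z$ be the space of flows $\varphi$ such that
\begin{equation}
\label{defZ}
\dv\varphi = 0 \text{ on } (A\cup B)^c\;, \quad
\sum_{a\in A}\dv\varphi(a) = 0\;, \quad
\sum_{b\in B}\dv\varphi(b) = 0\;.
\end{equation}
Section~\ref{sec-flows} is devoted to the next result, which contains
\cite[Theorem 2.7]{gl}.

\begin{theorem}
\label{flows}
Let $A$, $B$ be disjoint non-empty subsets of a finite set $E$. For
every admissible $F$,
$\min_{\varphi\in\mc Z}\Vert\Phi_F-\varphi\Vert^2=I(F)$. Consequently,
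\begin{equation*}
\Cap(A,B) \;=\; \inf_{F\ {\rm admissible}} \;\inf_{\varphi\in\mc Z}\,
\Vert\Phi_F-\varphi\Vert^2\;,
\end{equation*}
and the only optimal pair is $F=F_{A,B}$,
$\varphi=\Phi_{F_{A,B}}-\Psi_V$.
\end{theorem}

\section{Completing the square and Proof of Theorem \ref{main}}
\label{sec-square}

Let $\mc H$ be the space of functions $f$ that vanish on $B$ and are
constant on $A$, and write $f(A)$ for this constant. These functions
have finite support, and $V,V^*\in\mc H$ with $V(A)=V^*(A)=1$.

By \eqref{stat}, if $f$ has finite support then $\mu\, Lf$ and
$\mu\, L^*f$ are summable with sum zero. Since $S$ annihilates
constants, the expression in braces in \eqref{defI} is well defined
and is unaffected by adding a constant to $H$. So we may take $H$ in
$\mc H$, and by \eqref{parts},
\begin{equation}
\label{defJ}
I(F) = \sup_{H\in\mc H} J(F,H)\;, \quad\text{where}\quad
J(F,H) = \<2F+H, LH\>_\mu\;.
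\end{equation}

\begin{lemma}
\label{pairing}
For all $f\in\mc H$,
$\;\<f,LV\>_\mu = \<V^*,Lf\>_\mu = -f(A)\,\Cap(A,B)$.
\end{lemma}

\begin{proof}
Condition on the first jump. Outside $A\cup B$ this gives $LV=0$ and
$L^*V^*=0$. At $x\in A$, since the process leaves the finite set $B^c$
almost surely, it gives
\begin{equation*}
M(x)\,\bb P_x[T^+_B<T^+_A] \;=\; \sum_y c(x,y)\,[1-V(y)]
\;=\; -\mu(x)\,LV(x)\;.
\end{equation*}
Hence $\<f,LV\>_\mu=-f(A)\,\Cap(A,B)$. Next, $g=f-f(A)V$ vanishes on
$A\cup B$, so $\<V^*,Lg\>_\mu=\<L^*V^*,g\>_\mu=0$. Thus
$\<V^*,Lf\>_\mu=f(A)\<V^*,LV\>_\mu$, which equals $-f(A)\,\Cap(A,B)$
by the formula just proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be admissible and $H\in\mc H$. As $2F_{A,B}=V+V^*$,
\begin{equation*}
\begin{split}
J(F-F_{A,B},H+V) \;&=\; \<2F+H-V^*,\, LH+LV\>_\mu \\
&=\; J(F,H) - \<V^*,LH\>_\mu + \<2F+H-V^*,LV\>_\mu\;.
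\end{split}
\end{equation*}
By Lemma~\ref{pairing}, the last two terms contribute
$H(A)\,\Cap(A,B)$ and $-[1+H(A)]\,\Cap(A,B)$. Therefore
\begin{equation}
\label{shift}
J(F,H) \;=\; \Cap(A,B) \;+\; J(F-F_{A,B},\,H+V)\;.
\end{equation}
Taking the supremum over $H\in\mc H$, we get
$I(F)=\Cap(A,B)+I(F-F_{A,B})$. Finally, $I(0)=\sup_H\{-D(H)\}=0$,
while for non-zero $u\in\mc H$,
\begin{equation*}
I(u) \;\ge\; J(u,-u) \;=\; D(u) \;>\; 0\;.
\end{equation*}
The last inequality holds because the process is irreducible and $u$,
which vanishes on $B$, is not constant. This proves \eqref{square} and
the theorem.
\end{proof}

\begin{remark}
\label{compare}
\rm
The earlier estimates are special cases of \eqref{shift}. In the
present notation, Doyle and Steiner \cite{ds} take $A$, $B$ to be
points of a finite space and impose $H(A)=-1$. Their lower bound is
the case $H=V^*-2F$, and their upper bound is the case $F=F_{A,B}$.
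The choice $H=F_{A,B}-F-V$, which produces the term $D(F-F_{A,B})$,
has a counterpart for Poisson equations in \cite[Section 3.1]{hkm}.
Pairing $V$ with $V^*$, rather than reversing paths, is also how the
capacities of a diffusion and of its adjoint are compared in
\cite[Lemma 2.1]{la1}.
\end{remark}

\section{Flows and Proof of Theorem \ref{flows}}
\label{sec-flows}

In this section $E$ is finite. For all functions $F$, $H$ and all
flows $\varphi$,
\begin{equation}
\label{three}
\Vert\Psi_H\Vert^2 = D(H)\;, \quad
\<\varphi,\Psi_H\> = \sum_x H(x)\,\dv\varphi(x)\;, \quad
\dv\Phi_F = -\mu\,L^*F\;.
\end{equation}
The first relation is immediate from the definitions, the second
follows from the antisymmetry of $\varphi$, and the third from
\eqref{stat}.

\begin{proof}[Proof of Theorem \ref{flows}]
Let $\mc G=\{\Psi_H : H\in\mc H\}$. The space $\mc H$ is spanned by
the indicator of $A$ and the indicators of the points outside
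$A\cup B$. By \eqref{three}, a flow is therefore orthogonal to $\mc G$
exactly when it meets the first two conditions in \eqref{defZ}. The
third follows from these, as the divergences of a flow add up to zero.
Thus $\mc Z=\mc G^\perp$.

Again by \eqref{three}, for $F$ admissible and $H\in\mc H$,
\begin{equation*}
J(F,H) \;=\; -2\<\Phi_F,\Psi_H\> - \Vert\Psi_H\Vert^2
\;=\; \Vert\Phi_F\Vert^2 - \Vert\Phi_F+\Psi_H\Vert^2\;.
\end{equation*}
Maximizing over $H$ and applying Pythagoras' theorem,
\begin{equation*}
I(F) \;=\; \Vert\Phi_F\Vert^2 - {\rm dist}(\Phi_F,\mc G)^2
\;=\; {\rm dist}(\Phi_F,\mc Z)^2\;.
\end{equation*}
This is the first assertion. The formula for the capacity and the
uniqueness of the optimal function now follow from Theorem~\ref{main}.

The point of $\mc Z$ closest to $\Phi_F$ is $\Phi_F+\Psi_H$, where $H$
maximizes $J(F,\cdot)$. By \eqref{shift},
$J(F_{A,B},H)=\Cap(A,B)-D(H+V)$, so for $F=F_{A,B}$ the maximizer is
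$H=-V$. This identifies the optimal flow.
\end{proof}

\end{document}
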